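\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\title{\sffamily\bfseries Porter--Thomas statistics of measured cluster states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We measure every qubit of the $n \times m$ cluster state at one fixed angle that is not a multiple of $\pi/2$. We prove that all moments of the rescaled output probabilities converge to those of the Porter--Thomas law, exponentially fast in $\min(n,m)$. The same holds for independent angles drawn from any law that is not supported on the multiples of $\pi/2$. Our tool is an ergodic theorem, based on a drift inequality, for a class of random circuits that we call locally mixing.

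As a consequence we prove, in asymptotic form, the anticoncentration conjecture of Bermejo-Vega, Hangleiter, Schwarz, Raussendorf and Eisert, for all three of their architectures and with the predicted constant $1/e$. The best previous result controlled the second moment, for continuous uniform angles on sufficiently elongated lattices.
\end{abstract}

\section{Introduction}
In $1956$ Porter and Thomas \cite{PT} proposed that the amplitudes of a complicated quantum state behave like Gaussian random variables. For a state of $N$ qubits with complex amplitudes, this predicts that the output probabilities, multiplied by $2^N$, follow the exponential law of mean $1$. In particular a proportion $1/e$ of the outcomes should have probability at least $2^{-N}$. A lower bound of this type is called \emph{anticoncentration}. Since the work of Aaronson and Arkhipov \cite{AA} and of Bremner, Montanaro and Shepherd \cite{BMS}, it has been a basic input in arguments that sampling from a quantum device is classically hard.

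For circuits made of independent Haar random gates much is known. Brand\~ao, Harrow and Horodecki \cite{BHH} controlled every fixed moment at linear depth through a spectral gap. Later work reached much smaller depths \cite{DHB, SHH, Unstructured}, and convergence to the Porter--Thomas law is studied in \cite{SH}.

In $2017$ Bermejo-Vega, Hangleiter, Schwarz, Raussendorf and Eisert \cite{BV}, simplifying a scheme of Gao, Wang and Duan \cite{GWD}, proposed a sampling experiment of constant depth. One places a qubit with phase $\theta_v$ at each vertex $v$ of an $n \times m$ grid, applies a controlled-$Z$ gate along every edge, and measures every qubit in the $X$ basis. Equivalently, one measures the cluster state at prescribed angles in the $XY$ plane. They gave three architectures. In the first the $\theta_v$ are independent and uniform in $\{0, \pi/4\}$. In the second they lie in $\{0, \pi/8\}$, and are constant in one lattice direction and random in the other. In the third, the measurement of auxiliary qubits produces independent angles with two possible values that differ by $\pi/4$. They conjectured anticoncentration with the constant $1/e$ for $m$ of order $n$ \cite[Conjecture 3]{BV}. Numerically they observed convergence of the relevant proportion to $1/e$, and the full Porter--Thomas law, already on $n \times n$ lattices.

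Anticoncentration was then proved for other measurement patterns, built so as to contain known families of random circuits \cite{HBSE, MGDM}. The closest result to the conjecture is due to Haferkamp, Hangleiter, Bouland, Fefferman, Eisert and Bermejo-Vega \cite{Haf}. In $2019$ they replaced the discrete angles by independent uniform angles in $[0, 2\pi)$, and proved that the lattice implements an approximate unitary $2$-design once $m \geq Cn$, for a sufficiently large constant $C$. By the Paley--Zygmund inequality this gives anticoncentration, with weaker constants, for the modified model. It does not cover the original angles, the $n \times n$ lattice, or the limiting law. In a related direction, Ho and Choi \cite{HC} and Claeys and De Tomasi \cite{CD} obtained Haar statistics from measurement outcomes alone in the self-dual kicked Ising chain, with one side of the underlying tensor network sent to infinity first.

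We determine the limiting law for all shapes of the lattice, and we need no randomness in the angles. Write $[n] := \{1, \dots, n\}$, and let $\Lambda := [n] \times [m]$ be the grid graph with $n$ rows and $m$ columns. For $z \in \{0,1\}^\Lambda$ let $q(z)$ be the sum of $z_u z_v$ over the edges $\{u,v\}$. Given angles $\theta \in (\R/2\pi\Z)^\Lambda$, the outcome $x \in \{0,1\}^\Lambda$ has probability $2^{-nm} W_\theta(x)$, where
\begin{equation}
\label{eW}
W_\theta(x) := 2^{-nm} \Big| \sum_{z \in \{0,1\}^\Lambda} (-1)^{q(z) + x \cdot z} e^{i \theta \cdot z} \Big|^2.
\end{equation}
The Porter--Thomas law predicts that the moments
\[
m_k(\theta) := 2^{-nm} \sum_x W_\theta(x)^k
\]
tend to $k!$. We call the multiples of $\pi/2$ \emph{Clifford angles}.

\begin{theorem}
\label{main}
Let $\mu$ be a probability measure on $\R/2\pi\Z$ that is not supported on the Clifford angles, and let the $\theta_v$ be independent with law $\mu$. For every $k \geq 1$ there are $C > 0$ and $\rho \in (0,1)$, depending only on $\mu$ and $k$, such that for all $n, m \geq 1$
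\[
\E \left(m_k(\theta) - k!\right)^2 \leq C \cdot \rho^{\min(n,m)}.
\]
\end{theorem}

Here $\mu$ may be a point mass. Thus the theorem applies to a single explicit circuit of constant depth, such as the one with every angle equal to $\pi/4$. The hypothesis on $\mu$ is necessary, since Clifford angles give a stabilizer state, for which $W_\theta$ takes only one non-zero value. The error cannot decay faster than exponentially in $\min(n,m)$, see Remark \ref{rSharp}.

The conjecture of \cite{BV} is phrased in terms of the last column. Write $x = (x', y)$, where $y \in \{0,1\}^n$ is the outcome in the last column. The outcome $x'$ of the other columns is uniformly distributed. Together with $\theta$ it determines a circuit $U$ on $n$ qubits with $W_\theta(x', y) = 2^n |\langle y | U | 0 \rangle|^2$. The conjecture asks that $W_\theta(x', y) \geq 1$ for a proportion at least $1/e$ of the $y$.

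\begin{theorem}
\label{main2}
Let $\mu$ be as in Theorem \ref{main} and let $\alpha, \eta > 0$. Suppose that either \\
$(1)$ the angles are independent with law $\mu$, or \\
$(2)$ the angles are constant on each column, and their $m$ values are independent with law $\mu$. \\
There are $C > 0$ and $\rho \in (0,1)$, depending only on $\mu, \alpha, \eta$, such that for all $n \geq 1$ and $m \geq \alpha n$ we have
\[
\sup_{u \geq 0} \left| 2^{-n} \cdot \#\{y : W_\theta(x', y) \geq u\} - e^{-u} \right| \leq \eta
\]
with probability at least $1 - C \cdot \rho^n$ over $\theta$ and $x'$.
\end{theorem}

Case $(1)$ contains the first and third architectures and case $(2)$ contains the second. (We normalize the phases as in the initial states \cite[equation (1)]{BV}.) Taking $u = 1$ proves the conjecture in the asymptotic sense: the proportion converges in probability to exactly $1/e$. We make no claim about the sign of the error for finite $n$. The average-case hardness conjecture of \cite{BV} is a separate problem, which we do not address.

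To prove these results we expose the lattice one column at a time. As in \cite{BHH, Haf}, we show that the moment operator of a few columns has a spectral gap. A gap alone gives the error $2^{kn} e^{-cm}$ for the $k$-th moment, with a small constant $c$, and this is useless for $m = n$. We therefore add a drift inequality, in the spirit of the ergodic theory of Markov chains \cite{MT}. It shows that a bounded number of mixing steps at each end of the lattice reduces the factor $2^{kn}$ to $e^{\epsilon n}$. Both estimates follow from one property, local mixing, and together they give the ergodic Theorem \ref{ergodic}. It remains to verify local mixing when the only randomness lies in the outcomes. We do this by showing that products of the Pauli operators attached to neighbouring outcomes generate continuous rotations, whenever the angles are not Clifford.

\section{A gap theorem for chains of projections}
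\label{sGap}
Fix $k \geq 1$. For a unitary $U$ on $n$ qubits we put
\[
\Phi(U) := U^{\otimes k} \otimes \overline{U}^{\otimes k},
\]
acting on $\mathcal{H} := (\CC^{2^n})^{\otimes 2k}$. Scalars act trivially. We also view $\mathcal{H}$ as a tensor product over the sites $j \in [n]$ of copies of $(\CC^2)^{\otimes 2k}$. Inequalities between operators refer to the positive semidefinite order.

Let $\cP$ be the set of perfect matchings of $[2k]$, and let $\cP_0$ consist of those that match $[k]$ with its complement. For $\sigma \in \cP$ we define a unit vector $e_\sigma \in (\CC^2)^{\otimes 2k}$ as a tensor product over the pairs $a < b$ of $\sigma$. The factor is $(|00\rangle + |11\rangle)/\sqrt{2}$ if $a \leq k < b$, and $(|01\rangle - |10\rangle)/\sqrt{2}$ otherwise. We have
\begin{equation}
\label{eOverlap}
|\langle e_\sigma, e_\tau \rangle| \leq 1/2 \quad \text{for } \sigma \neq \tau.
\end{equation}
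Indeed, the union of $\sigma$ and $\tau$ has at most $k - 1$ cycles, and $2^k \langle e_\sigma, e_\tau \rangle$ is a product, over these cycles, of traces of $2 \times 2$ unitary matrices.

For an interval $B \subseteq [n]$ set $\cP(B) := \cP_0$ if $1 \in B$, and $\cP(B) := \cP$ otherwise. Let $E_{\sigma, B}$ be the orthogonal projection onto $e_\sigma^{\otimes B}$, and let $\Pi_B$ be the orthogonal projection onto the span of the $e_\sigma^{\otimes B}$ with $\sigma \in \cP(B)$. Both act as the identity on the sites outside $B$. By Schur--Weyl duality
\[
\Pi := \Pi_{[n]}
\]
is the average of $\Phi(U)$ over the Haar measure on $\mathrm{U}(2^n)$.

The operator $\sum_{\sigma \in \cP(B)} E_{\sigma, B}$ has the same range as $\Pi_B$. Its non-zero eigenvalues are those of the Gram matrix of the $e_\sigma^{\otimes B}$. Hence (\ref{eOverlap}) gives
\begin{equation}
\label{eGram}
\Big\| \Pi_B - \sum_{\sigma \in \cP(B)} E_{\sigma, B} \Big\| \leq |\cP| \cdot 2^{-|B|}, \qquad \Pi_B \leq 2 \sum_{\sigma \in \cP} E_{\sigma, B},
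\end{equation}
as soon as $2^{|B|} \geq 2|\cP|$.

We use two published facts about orthogonal projections on a finite dimensional Hilbert space. Write $P \wedge Q$ for the projection onto the intersection of the ranges of $P$ and $Q$. Fannes, Nachtergaele and Werner \cite[Lemma 6.3]{FNW} show that $h = 1 - P$ and $h' = 1 - Q$ satisfy
\begin{equation}
\label{eFNW}
hh' + h'h \geq - \|PQ - P \wedge Q\| \cdot (h + h').
\end{equation}
The second fact is the detectability lemma \cite{AALV}, in the form proved by Anshu, Arad and Vidick \cite{AAV}. Let $h_1, h_2, \dots$ be finitely many projections, each commuting with all but at most $g$ of the others. Suppose that the non-zero eigenvalues of $\Delta = \sum_\nu h_\nu$ are at least $\lambda$. Then for $f$ orthogonal to $\ker \Delta$, and for any order of the product,
\begin{equation}
\label{eDL}
\Big\| \prod_\nu (1 - h_\nu) f \Big\|^2 \leq \frac{\|f\|^2}{1 + \lambda/g^2}.
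\end{equation}

Call a family $\cB$ of intervals in $[n]$ \emph{separated} if its members have length at least $2k + 1$ and mutual distances greater than $10$.

\begin{theorem}
\label{gap}
There is an integer $L_0 = L_0(k)$ with the following property. For $n \geq L_0$ and $f \in \mathcal{H}$ with $\Pi f = 0$, there is a separated family $\cB$ of intervals of length at most $L_0$ such that
\[
\Big\| f - \prod_{B \in \cB} \Pi_B f \Big\| \geq \frac{\|f\|}{54}.
\]
\end{theorem}

\begin{proof}
Let $B$ and $B'$ be intervals with $|B \cap B'| \geq \ell$. We have $E_{\sigma, B} E_{\sigma, B'} = E_{\sigma, B \cup B'}$, while $\|E_{\sigma, B} E_{\tau, B'}\| \leq 2^{-\ell}$ for $\sigma \neq \tau$ by (\ref{eOverlap}). Also $\cP(B) \cap \cP(B') = \cP(B \cup B')$. By (\ref{eGram}) we may therefore fix $\ell \geq 2k + 10$, depending only on $k$, so that always
\begin{equation}
\label{eGlue}
\|\Pi_B \Pi_{B'} - \Pi_{B \cup B'}\| \leq 1/4.
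\end{equation}
The range of $\Pi_{B \cup B'}$ lies in the ranges of $\Pi_B$ and $\Pi_{B'}$, so (\ref{eGlue}) forces $\Pi_B \wedge \Pi_{B'} = \Pi_{B \cup B'}$.

Put $L_0 := 4\ell$. Cut $[n]$ into consecutive intervals $I_1, \dots, I_r$ with lengths in $[\ell, 2\ell]$. For $\nu < r$ put $B_\nu := I_\nu \cup I_{\nu + 1}$ and $h_\nu := 1 - \Pi_{B_\nu}$, and let $\Delta := \sum_\nu h_\nu$. By the previous paragraph and induction, $\ker \Delta$ is the range of $\Pi$. If $|\nu - \nu'| \geq 2$, then $h_\nu$ and $h_{\nu'}$ commute and their product is positive semidefinite. Thus (\ref{eFNW}) and (\ref{eGlue}) give
\[
\Delta^2 \geq \Delta - \frac{1}{4} \sum_{\nu = 1}^{r - 2} (h_\nu + h_{\nu + 1}) \geq \frac{\Delta}{2}.
\]
For $a \in \{0,1,2\}$ the family $\{B_\nu : \nu \equiv a \bmod 3\}$ is separated. Let $Q_a$ be the product of its projections $\Pi_{B_\nu}$. Inequality (\ref{eDL}), with $g = 2$ and $\lambda = 1/2$, gives $\|Q_0 Q_1 Q_2 f\|^2 \leq \frac{8}{9} \|f\|^2$. Hence
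\[
\sum_{a = 0}^2 \|f - Q_a f\| \geq \|f - Q_0 Q_1 Q_2 f\| \geq \left(1 - \sqrt{8/9}\right) \|f\| \geq \frac{\|f\|}{18},
\]
and one of the three families is as required.
\end{proof}

\section{Convergence to equilibrium for locally mixing circuits}
\label{sErgodic}
We keep $k$ fixed. The \emph{moment operator} of a random unitary $S$ on $n$ qubits is $M = \E\, \Phi(S)$. It satisfies $\|M\| \leq 1$ and $M \Pi = \Pi M = \Pi$. The moment operator of a product of independent unitaries is the product of their moment operators.

Let $\cK \subseteq \mathcal{H}$ be the convex hull of the vectors $f_1 \otimes \dots \otimes f_{2k}$, where each $f_a$ is a unit vector in $\CC^{2^n}$. This compact convex set is preserved by every $\Phi(U)$. Hence it is preserved by all moment operators and their adjoints.

\begin{definition}
Let $\gamma = (\gamma_L)_{L \geq 1}$ be a sequence in $(0,1)$. A random unitary with moment operator $M$ is \emph{locally $\gamma$-mixing} if, for every $L$ and every separated family $\cB$ of intervals of length at most $L$, both $M^* M$ and $M M^*$ are bounded above by
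\begin{equation}
\label{eMix}
\prod_{B \in \cB} \left(1 - \gamma_L (1 - \Pi_B)\right).
\end{equation}
\end{definition}

The drift will come from the fact that a vector in $\cK$ cannot have a large overlap with a product of the vectors $e_\sigma$, however the matchings vary from site to site.

\begin{lemma}
\label{overlap}
Let $B_1, \dots, B_s$ be disjoint intervals, let $\sigma_1, \dots, \sigma_s \in \cP$ and let $f \in \cK$. Then
\[
\|E_{\sigma_1, B_1} \cdots E_{\sigma_s, B_s} f\|^2 \leq 2^{-k(|B_1| + \dots + |B_s|)}.
\]
\end{lemma}

\begin{proof}
By convexity we may take $f = f_1 \otimes \dots \otimes f_{2k}$. Regard each $f_a$ as a tensor with $n$ binary indices. We must bound the Euclidean norm of the partial inner product of $f$ with $\bigotimes_\nu e_{\sigma_\nu}^{\otimes B_\nu}$. Apart from a factor $2^{-k/2}$ for each site involved, this tensor arises by contracting certain pairs of indices through $2 \times 2$ unitary matrices. The two indices in a pair always belong to different $f_a$.

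Perform the contractions by attaching $f_2, \dots, f_{2k}$ to $f_1$ one at a time, each time contracting all pairs that join the new tensor to the earlier ones. Such a step is a matrix product $FGF'$, where $F$ is the tensor built so far, $F'$ is the new tensor and $G$ is unitary. Since the Hilbert--Schmidt norm is submultiplicative and unitarily invariant, the final tensor has norm at most $1$.
\end{proof}

\begin{lemma}
\label{drift}
For every $\epsilon > 0$ there are $\beta > 0$ and $n_0$, depending only on $k, \gamma, \epsilon$, with the following property. If $n \geq n_0$ and $M$ is the moment operator of a locally $\gamma$-mixing unitary, then
\[
\|Mf\|^2 \leq e^{-\beta n} \|f\|^2 + 2^{-kn} e^{\epsilon n} \quad \text{for all } f \in \cK.
\]
The same holds for $M^*$.
\end{lemma}

\begin{proof}
Let $\ell$ be a large integer. Choose a separated family $B_1, \dots, B_s$ of intervals of length $\ell$, with $s = \lfloor n/(\ell + 10) \rfloor$, and put $u := \lfloor s/\ell \rfloor$. The projections $\Pi_{B_\nu}$ commute, and
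\[
\prod_{\nu = 1}^s \left(1 - \gamma_\ell (1 - \Pi_{B_\nu})\right) \leq (1 - \gamma_\ell)^u + \sum_{\substack{A \subseteq [s] \\ |A| = s - u}} \prod_{\nu \in A} \Pi_{B_\nu}.
\]
To see this, restrict to a joint eigenspace. If at least $u$ of the projections vanish there, the first term on the right suffices. Otherwise one of the terms in the sum equals $1$.

By (\ref{eGram}) and Lemma \ref{overlap}, each set $A$ satisfies
\[
\Big\langle f, \prod_{\nu \in A} \Pi_{B_\nu} f \Big\rangle \leq (2|\cP|)^s \cdot 2^{-k\ell(s - u)}.
\]
There are at most $2^s$ sets $A$, and $n - \ell(s - u) \leq 11 s + \ell + 10$. Therefore
\[
\|Mf\|^2 \leq (1 - \gamma_\ell)^u \|f\|^2 + 2^{-kn} \cdot 2^{k(\ell + 10)} \left(2^{11k + 2} |\cP|\right)^{n/\ell}.
\]
Fix $\ell$ so large that the last factor is at most $e^{\epsilon n/2}$. Then $u$ grows linearly in $n$, and the claim follows for large $n$. The argument for $M^*$ is identical.
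\end{proof}

\begin{theorem}
\label{ergodic}
There is $c = c(k, \gamma) > 0$, and for every $\epsilon > 0$ there is $C = C(k, \gamma, \epsilon)$, such that the following holds for all $n, t \geq C$. Let $U$ be a product of independent random unitaries on $n$ qubits, at least $t$ of which are locally $\gamma$-mixing. Then for all $f, g \in \cK$
\[
2^{kn} \left| \langle g, \E\, \Phi(U) f \rangle - \langle g, \Pi f \rangle \right| \leq C \cdot e^{\epsilon n - ct}.
\]
\end{theorem}

\begin{proof}
The operator (\ref{eMix}) is at most $1 - \gamma_L (1 - \prod_{B \in \cB} \Pi_B)$. By Theorem \ref{gap}, the moment operator $M$ of a locally $\gamma$-mixing factor therefore satisfies
\begin{equation}
\label{eGap}
\|M - \Pi\|^2 \leq 1 - \gamma_{L_0}/54^2 =: e^{-2c}.
\end{equation}
Take $\beta$ from Lemma \ref{drift}, put $t_0 := \lceil k/\beta \rceil$ and assume that $t > 2t_0$. Group consecutive factors to write $\E\, \Phi(U) = M_3 M_2 M_1$, where $M_1$ and $M_3$ each contain exactly $t_0$ locally $\gamma$-mixing factors. All factors preserve $\cK$ and do not increase norms. Applying Lemma \ref{drift} $t_0$ times, we get
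\[
\|M_1 f\|^2 \leq e^{-\beta t_0 n} + t_0 2^{-kn} e^{\epsilon n} \leq (t_0 + 1) 2^{-kn} e^{\epsilon n}.
\]
The same bound holds for $\|M_3^* g\|^2$. By (\ref{eGap}) we have $\|M_2 - \Pi\| \leq e^{-c(t - 2t_0)}$. Finally
\[
\langle g, (\E\, \Phi(U) - \Pi) f \rangle = \langle M_3^* g, (M_2 - \Pi) M_1 f \rangle,
\]
and the theorem follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
The constant $c$ does not depend on $\epsilon$. This is what allows $t$ to be an arbitrarily small fixed multiple of $n$. Note also that nothing is assumed about the factors that are not locally mixing.
\end{remark}

\section{Output distributions of cluster states}
We now apply Theorem \ref{ergodic} to the lattice. Write $X_j, Y_j, Z_j$ for the Pauli operators on qubit $j$. Any such operator with $j \notin [n]$ is to be read as $1$. For $x \in \{0,1\}^n$ put $Z^x := \prod_j Z_j^{x_j}$. We say that an angle is \emph{$\delta$-generic} if its distance to every Clifford angle is at least $\delta$.

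\subsection{Extension of the lattice by a column}
Let $H$ be the Hadamard transform on all $n$ qubits, with entries $2^{-n/2} (-1)^{z \cdot z'}$. Attach to column $t$ the diagonal unitary
\[
D_t |z\rangle := (-1)^{z_1 z_2 + \dots + z_{n - 1} z_n} e^{i (\theta_{1,t} z_1 + \dots + \theta_{n,t} z_n)} |z\rangle.
\]
Let $x_1, \dots, x_{m - 1} \in \{0,1\}^n$ be the columns of $x'$, and set
\begin{equation}
\label{eU}
U := H D_m \cdot H Z^{x_{m - 1}} D_{m - 1} \cdots H Z^{x_1} D_1 \cdot H.
\end{equation}
Expanding the matrix product shows that $\langle y | U | 0 \rangle$ is $2^{-n(m + 1)/2}$ times the sum in (\ref{eW}). This gives the standard identity
\begin{equation}
\label{eTransfer}
W_\theta(x', y) = 2^n |\langle y | U | 0 \rangle|^2.
\end{equation}
Summing over $y$ shows that the outcome $x'$ is uniform, whatever $\theta$ is. From now on the bits of the $x_t$ are uniform, independent of each other and independent of the angles.

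The locally mixing factors of $U$ will have the form
\begin{equation}
\label{eS}
S = Z^{x_4} \cdot H Z^{x_3} D_3 \cdot H Z^{x_2} D_2 \cdot H Z^{x_1} D_1 \cdot H Z^{x_0},
\end{equation}
where we have relabelled five consecutive columns as $0, \dots, 4$. Put $V_0 := 1$, $V_t := D_t H V_{t - 1}$ for $t = 1, 2, 3$, and $V_4 := H V_3$. Define the involutions $Z_{j,t} := V_t^* Z_j V_t$. Then
\begin{equation}
\label{eInteraction}
S = V_4 \cdot \prod_j Z_{j,4}^{x_{j,4}} \cdots \prod_j Z_{j,0}^{x_{j,0}}.
\end{equation}

\begin{lemma}
\label{recursion}
We have $Z_{j, t + 1} = V_t^* X_j V_t$ for $0 \leq t \leq 3$. For $1 \leq t \leq 3$ we have
\begin{equation}
\label{eRec}
Z_{j, t + 1} = Z_{j, t - 1} \, e^{-i \theta_{j,t} Z_{j,t}} \, Z_{j - 1, t} \, Z_{j + 1, t}.
\end{equation}
Each $Z_{j,t}$ acts only on the qubits within distance $3$ of $j$.
\end{lemma}

\begin{proof}
The first claim holds because $Z_j$ commutes with diagonal matrices and $H Z_j H = X_j$. Next,
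\[
D_t^* X_j D_t = X_j e^{-i \theta_{j,t} Z_j} Z_{j - 1} Z_{j + 1}.
\]
Conjugation by $H$ exchanges $X$ and $Z$, and a further conjugation by $V_{t - 1}$ gives (\ref{eRec}). The last claim follows from (\ref{eRec}), since $Z_{j,0} = Z_j$ and $Z_{j,1} = X_j$.
\end{proof}

\subsection{The group attached to an interval}
Let $B \subseteq [n]$ be an interval with $|B| \geq 2k + 1$. A Pauli string is a tensor product of Pauli operators, and its weight is the size of its support. If $1 \in B$, let $\mathfrak{k}_B$ be the real span of the $iP$, with $P$ any non-trivial Pauli string supported in $B$. If $1 \notin B$, use only the strings of odd weight. The algebra of odd strings was studied by Bremner, Dodd, Nielsen and Bacon \cite{BDNB}, and for $k = 2$ the resulting extra invariant appears in \cite{Haf}. We prove the facts that we need. Write $N(j) := \{j - 1, j, j + 1\} \cap [n]$.

\begin{lemma}
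\label{group}
$(a)$ The space $\mathfrak{k}_B$ is the Lie algebra of a compact connected group $K_B$, and $\Pi_B$ is the Haar average of $\Phi$ over $K_B$. \\
$(b)$ The Lie algebra $\mathfrak{k}_B$ is generated by $iX_j$ and $iZ_j$ for $j \in B$, together with $i \prod_{v \in N(j)} Z_v$ for those $j < n$ with $N(j) \subseteq B$.
\end{lemma}

\begin{proof}
$(a)$ Put $d := 2^{|B|}$. If $1 \in B$, then $K_B = \SU(d)$ and the claim is Schur--Weyl duality. Otherwise let $J := (iY)^{\otimes B}$. This is a real orthogonal matrix, symmetric or antisymmetric according to the parity of $|B|$. A Pauli string $P$ of weight $w$ satisfies $PJ = (-1)^w J P^T$. So $\mathfrak{k}_B$ is the Lie algebra of $\{g \in \mathrm{U}(d) : g J g^T = J\}$. The identity component $K_B$ of this group is conjugate to $\SO(d)$ or to the compact symplectic group, and $\overline{g} = J^{-1} g J$ on it.

Since $d > 2k$, the first fundamental theorem of invariant theory \cite{Weyl} says that the invariants of either group in $(\CC^d)^{\otimes 2k}$ are spanned by the products of invariant $2$-tensors along perfect matchings. Up to scalars, the invariant $2$-tensor is the identity matrix for $g \otimes \overline{g}$, and is $J$ for $g \otimes g$ and for $\overline{g} \otimes \overline{g}$. The resulting products are multiples of the $e_\sigma^{\otimes B}$.

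$(b)$ The generators lie in $\mathfrak{k}_B$. Call a non-empty set $A \subseteq B$ \emph{available} if the algebra that they generate contains $iP$ for some string $P$ with support $A$. Commutators with single Pauli operators then give all strings with support $A$. If $A$ and $A'$ are available and $v \in A \cap A'$, then
\[
(A \mathbin{\triangle} A') \cup \{v\} \text{ is available.}
\]
Indeed, take the commutator of two strings that, within $A \cap A'$, differ exactly at $v$.

Consecutive triples are available. Suppose that all triples in $B$ with elements at most $j$ are available, and that $j - 1, j + 1 \in B$. Combining $\{u, j - 1, j\}$ with $\{j - 1, j, j + 1\}$ gives $\{u, j, j + 1\}$. Combining this with $\{u, v, j\}$ gives $\{u, v, j + 1\}$. By induction all triples are available. Using a triple that meets $A$ in one point, we can add any two points to an available set $A$. This gives all sets of odd size.

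If $1 \in B$, then $N(1) = \{1, 2\}$ is available. Combining $\{u, v\}$ with $\{u, v, w\}$ gives $\{u, w\}$. So we get all pairs, and then all sets of even size.
\end{proof}

\subsection{Local mixing from five columns}
The next lemma makes our estimates uniform in the angles.

\begin{lemma}
\label{compact}
Let $\varphi$ be a finite dimensional unitary representation of a compact group $K$. Let $g_1(\omega), \dots, g_r(\omega) \in K$ depend continuously on a point $\omega$ of a compact space, and suppose that they generate a dense subgroup for each $\omega$. There is a constant $C$ such that, for all $\omega$ and all vectors $f$,
\[
\sup_{g \in K} \|\varphi(g) f - f\| \leq C \max_a \|\varphi(g_a(\omega)) f - f\|.
\]
The same $C$ works for every representation that is unitarily equivalent to a multiple of $\varphi$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the $K$-invariant vectors. The operator
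\[
\sum_a (\varphi(g_a(\omega)) - 1)^* (\varphi(g_a(\omega)) - 1)
\]
is continuous in $\omega$, and its kernel is always the range of $P$. By compactness it is at least $c(1 - P)$ for some fixed $c > 0$. This inequality passes to multiples of $\varphi$, and $\|\varphi(g) f - f\| \leq 2 \|f - Pf\|$.
\end{proof}

For an interval $B$, write $B^{(r)}$ for the set of $j \in [n]$ within distance $r$ of $B$.

\begin{proposition}
\label{local}
Let $2k + 1 \leq |B| \leq L$, and suppose that $\theta_{j,t}$ is $\delta$-generic for all $j \in B^{(1)}$ and $1 \leq t \leq 3$. Then for every $f \in \mathcal{H}$
\[
\|f - \Pi_B f\| \leq C(k, L, \delta) \cdot \max \left\{ \|\Phi(Z_{j,t}) f - f\| : j \in B^{(2)}, \ 0 \leq t \leq 4 \right\}.
\]
\end{proposition}

\begin{proof}
Let $\xi$ be the maximum on the right. Call a unitary $g$ \emph{controlled} if $\|\Phi(g) f - f\| = O(\xi)$, where all implied constants depend only on $k, L, \delta$. Inverses, scalar multiples and products of boundedly many controlled unitaries are controlled. By Lemma \ref{group} $(a)$ it suffices to control all elements of $K_B$.

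\emph{Step 1: continuous rotations.} Fix $j \in B^{(1)}$ and abbreviate $\theta_t := \theta_{j,t}$. By (\ref{eRec}), the unitary $e^{i \theta_t Z_{j,t}}$ is controlled for $t = 1, 2, 3$. Put
\[
Z' := Z e^{-i \theta_2 X} = \cos(\theta_2) Z + \sin(\theta_2) Y, \qquad s := X_{j - 1} X_{j + 1}.
\]
Lemma \ref{recursion} gives
\begin{equation}
\label{eFrame}
V_1 Z_{j,1} V_1^* = Z_j, \qquad V_1 Z_{j,2} V_1^* = X_j, \qquad V_1 Z_{j,3} V_1^* = Z'_j \, s.
\end{equation}
Consider the homomorphism
\[
\iota : \SU(2) \times \SU(2) \to \mathrm{U}(2^n), \qquad \iota(g, h) := V_1^* \Big( g_j \frac{1 + s}{2} + h_j \frac{1 - s}{2} \Big) V_1,
\]
where $g_j$ and $h_j$ act on qubit $j$. By (\ref{eFrame}), the five elements
\[
(e^{i \phi Z}, e^{i \phi Z}) \text{ for } \phi \in \{\theta_1, \tfrac{\pi}{2}\}, \qquad (e^{i \theta_2 X}, e^{i \theta_2 X}), \qquad (e^{i \phi Z'}, e^{-i \phi Z'}) \text{ for } \phi \in \{\theta_3, \tfrac{\pi}{2}\}
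\]
have controlled images. Let $\Gamma$ be the closed subgroup that they generate. We claim that $\Gamma = \SU(2) \times \SU(2)$.

Project $\Gamma$ to either factor and then to $\SO(3)$. Recall that $e^{i \phi Z}$ becomes a rotation through $2\phi$ about the axis $Z$, and that a rotation through $2\theta_t$ has order greater than $2$. So for each of the axes $Z$ and $Z'$, the rotations about that axis in the image form a group that is infinite, or cyclic of even order at least $4$. The two axes make the angle $\theta_2$, so they are neither parallel nor perpendicular. This excludes every proper closed subgroup of $\SO(3)$. Indeed, a subgroup of a conjugate of $\mathrm{O}(2)$ has at most one axis of order greater than $2$. The tetrahedral and icosahedral groups have no element of even order at least $4$. In the octahedral group, distinct axes of order $4$ are perpendicular.

It follows that the Lie algebra of $\Gamma$ surjects onto both copies of $\mathfrak{su}(2)$. As $\mathfrak{su}(2)$ is simple, this Lie algebra is either everything or the graph of an automorphism $R \in \SO(3)$. Suppose the latter. The graph is normalized by $\Gamma$, so $R$ commutes with rotations of order greater than $2$ about $Z$ and about $X$. Thus $R$ fixes both axes pointwise, and $R = 1$. Invariance under $(e^{i \theta_3 Z'}, e^{-i \theta_3 Z'})$ now says that a rotation through $2\theta_3$ equals its inverse, which is false. This proves the claim.

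The representation $\Phi \circ \iota$ is unitarily equivalent to a multiple of one of finitely many representations that do not depend on $n$ or on the angles. Apply Lemma \ref{compact}, with $(\theta_1, \theta_2, \theta_3)$ running over the compact set of $\delta$-generic triples. We find that the whole image of $\iota$ is controlled. In particular
\begin{equation}
\label{eControlled}
V_1^* g_j V_1 \quad \text{and} \quad e^{i \phi Z_{j,t}} \qquad (j \in B^{(1)}, \ g \in \SU(2), \ \phi \in \R, \ 1 \leq t \leq 3)
\end{equation}
are controlled.

\emph{Step 2: the column $t = 0$.} Let $j \in B$. By (\ref{eRec}) with $t = 1$,
\[
V_1 Z_{j,0} V_1^* = X_j e^{i \theta_{j,1} Z_j} Z_{j - 1} Z_{j + 1}.
\]
Both this operator and $V_1 Z_{j,3} V_1^*$ are tensor products of traceless Hermitian involutions over the sites of $N(j) \subseteq B^{(1)}$. Hence $Z_{j,0}$ is conjugate to $Z_{j,3}$ by a product of at most three unitaries from (\ref{eControlled}). So $e^{i \phi Z_{j,0}}$ is controlled for all $\phi$.

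\emph{Step 3: generation.} We have now controlled $e^{i \phi Z_j}$ and $e^{i \phi X_j}$ for all $j \in B$. By Euler's decomposition, every single-qubit unitary on $B$ is controlled. If $N(j) \subseteq B$, then
\[
Z_{j,2} = Z_j e^{-i \theta_{j,1} X_j} X_{j - 1} X_{j + 1}
\]
is conjugate to $\prod_{v \in N(j)} Z_v$ by such unitaries. Therefore $e^{iP}$ is controlled for each generator $iP$ in Lemma \ref{group} $(b)$. The powers of $e^{iP}$ are dense in $\{e^{i \phi P} : \phi \in \R\}$, so these elements generate a dense subgroup of $K_B$. They do not depend on the angles, and up to translation there are finitely many possibilities for $K_B$. A last application of Lemma \ref{compact} finishes the proof.
\end{proof}

\begin{proposition}
\label{mixing}
Suppose that the angles in $(\ref{eS})$ are independent, and that each is $\delta$-generic with probability at least $\delta$. Then $S$ is locally $\gamma$-mixing for a sequence $\gamma$ that depends only on $k$ and $\delta$.
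\end{proposition}

\begin{proof}
First fix the angles and one interval $B$ with $2k + 1 \leq |B| \leq L$. Let $T_B = P_r \cdots P_1$ be the product of the orthogonal projections $\frac{1}{2}(1 + \Phi(Z_{j,t}))$ with $j \in B^{(2)}$ and $0 \leq t \leq 4$, in the order of (\ref{eInteraction}). Here $r \leq 5(L + 4)$. Given $f$, put $f_0 := f$ and $f_a := P_a f_{a - 1}$. Then
\[
\|f\|^2 - \|T_B f\|^2 = \sum_{a = 1}^r \|f_a - f_{a - 1}\|^2.
\]
Since $f_a$ lies in the range of $P_a$, we get
\[
\|f - P_a f\|^2 \leq \|f - f_a\|^2 \leq r \left(\|f\|^2 - \|T_B f\|^2\right).
\]
Let $\chi_B$ be $1$ if the angles satisfy the hypothesis of Proposition \ref{local}, and $0$ otherwise. That proposition now gives a constant $\kappa = \kappa(k, L, \delta) \in (0,1)$ with
\begin{equation}
\label{eTB}
T_B^* T_B \leq 1 - \kappa \chi_B (1 - \Pi_B).
\end{equation}
By Lemma \ref{recursion}, both sides act only on the sites of $B^{(5)}$.

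Now let $\cB$ be a separated family of intervals of length at most $L$. The sets $B^{(5)}$ with $B \in \cB$ are disjoint. Condition on all the angles, and on the bits $x_{j,t}$ for which $j$ lies in none of the $B^{(2)}$. For $1 \leq t \leq 3$ we absorb these bits in $D_t$, by adding $\pi x_{j,t}$ to $\theta_{j,t}$, and we form the $V_t$ and $T_B$ with the new angles. This does not change any $\chi_B$. By (\ref{eInteraction}), the conditional expectation of $\Phi(S)$ is
\[
M' = \Phi(Z^{w'} V_4) \cdot \prod_{B \in \cB} T_B \cdot \Phi(Z^w),
\]
where $w$ and $w'$ consist of the conditioned bits of $x_0$ and $x_4$. The operator $\Phi(Z^w)$ commutes with every $\Pi_B$ for $B \in \cB$. Inequalities between positive semidefinite operators on disjoint tensor factors may be multiplied, so (\ref{eTB}) gives
\[
(M')^* M' \leq \prod_{B \in \cB} \left(1 - \kappa \chi_B (1 - \Pi_B)\right).
\]
The moment operator $M = \E M'$ satisfies $M^* M \leq \E\, (M')^* M'$ by convexity. The $\chi_B$ are independent, with means at least $\delta^{3(L + 2)}$. Thus $M^* M$ is bounded by (\ref{eMix}) with $\gamma_L := \kappa \delta^{3(L + 2)}$.

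Finally, $M^*$ is the moment operator of $S^{-1}$. Since diagonal matrices commute, $S^{-1}$ is again of the form (\ref{eS}), with the columns reversed and the angles negated. So the same bound holds for $M M^*$.
\end{proof}

\subsection{Independent angles}
Suppose that the angles are independent. They need not be identically distributed, and they may be deterministic. Call a column \emph{$\delta$-active} if each of its angles is $\delta$-generic with probability at least $\delta$. Define
\[
F_k(\theta, x') := 2^{-n} \sum_{y \in \{0,1\}^n} W_\theta(x', y)^k.
\]
The following is our most general result.

\begin{theorem}
\label{general}
For every $k \geq 1$ and $\delta \in (0,1)$ there are $C > 0$ and $\rho \in (0,1)$ with the following property. Suppose that the angles are independent, and that the columns $s, s + 1, s + 2$ are all $\delta$-active for at least $\delta n$ values of $s$. Then
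\[
\E \left(F_k(\theta, x') - k!\right)^2 \leq C \cdot \rho^n.
\]
\end{theorem}

\begin{proof}
By (\ref{eTransfer}) we have $0 \leq F_k \leq 2^{kn}$, so we may assume that $n$ is large. At most three of the given values of $s$ violate $2 \leq s \leq m - 4$. Among the others choose $t \geq \delta n/6$ values with mutual differences at least $5$. Each of them gives a factor of (\ref{eU}) of the form (\ref{eS}). This factor involves the outcomes in the columns $s - 1, \dots, s + 3$ and the angles in the columns $s, s + 1, s + 2$. These factors, and the remaining factors of $U$, depend on disjoint sets of independent variables. By Proposition \ref{mixing} we may apply Theorem \ref{ergodic} to $U$, with $k$ and also with $2k$ in place of $k$.

In each case take $\epsilon = c\delta/12$. Let $f$ be a tensor power of $|0\rangle$, and let $g$ be $|y\rangle^{\otimes 2k}$, respectively $(|y\rangle^{\otimes k} \otimes |y'\rangle^{\otimes k})^{\otimes 2}$. By (\ref{eTransfer}), the expectations
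\[
\E\, W_\theta(x', y)^k \qquad \text{and} \qquad \E\, W_\theta(x', y)^k W_\theta(x', y')^k
\]
change by an amount exponentially small in $n$, uniformly in $y$ and $y'$, when $U|0\rangle$ is replaced by a uniformly random unit vector $\psi \in \CC^d$, with $d = 2^n$. For $y \neq y'$ we have the classical formula
\begin{equation}
\label{eHaar}
\E\, |\psi_y|^{2a} |\psi_{y'}|^{2b} = \frac{a! \, b!}{d (d + 1) \cdots (d + a + b - 1)}.
\end{equation}
The pairs with $y = y'$ form a proportion $2^{-n}$ of all pairs, and each contributes $O(1)$. Averaging over $y$ and $y'$, we find that $\E F_k - k!$ and $\E F_k^2 - (k!)^2$ are exponentially small in $n$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Formula (\ref{eW}) and the law of $\theta$ are invariant under transposing the lattice, so we may assume that $m \geq n$. Since $m_k \leq 2^{kn}$, we may also assume that $n$ is large. For $\delta > 0$ small in terms of $\mu$, every column is $\delta$-active. Now $m_k(\theta)$ is the average of $F_k(\theta, x')$ over $x'$, so Theorem \ref{general} and Jensen's inequality give the result.
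\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, case $(1)$]
The exponential law is determined by its moments $k!$ and has a continuous distribution function. By the method of moments there are therefore $k_0$ and $\eta' > 0$, depending only on $\eta$, with the following property. If the $k$-th moment of a probability measure on $[0, \infty)$ is within $\eta'$ of $k!$ for all $k \leq k_0$, then its tail function is uniformly within $\eta$ of $e^{-u}$.

For $\delta$ small in terms of $\mu$ and $\alpha$, and for $n$ large, the hypothesis of Theorem \ref{general} holds. Apply that theorem for each $k \leq k_0$ and use Markov's inequality.
\end{proof}

\begin{remark}
\label{rSharp}
Fix a large $n$ and let $m \to \infty$ in Theorem \ref{main}. Theorem \ref{ergodic} and $(\ref{eHaar})$ show that $\E\, m_2(\theta) \to 2 - 2/(2^n + 1)$. So an error exponential in $\min(n,m)$ is the best possible. Our constants come from compactness arguments, and we have not computed them.
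\end{remark}

\subsection{Angles that are constant on columns}
Here the angles within a column are dependent. We condition on them and use the deterministic case of Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{main2}, case $(2)$]
Choose $\delta_0 \in (0,1)$ such that the $\delta_0$-generic angles have $\mu$-measure $p > 0$. Split off $\lfloor m/3 \rfloor$ disjoint triples of consecutive columns. Independently of the others, each triple has three $\delta_0$-generic values with probability $p^3$. By Hoeffding's inequality, at least $p^3 m/6$ triples have this property, outside an event whose probability is exponentially small in $m$, and hence in $n$.

Fix $\theta$ outside this event. Then Theorem \ref{general} applies to these deterministic angles, with $\delta := \min(\delta_0, \alpha p^3/6)$ and with constants that do not depend on $\theta$. We conclude as in case $(1)$.
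\end{proof}

\subsection{Coranks of grid matrices with a random diagonal}
We end with an interpretation of the second moment in terms of random matrices over $\FF_2$. Let $A_\Lambda$ be the adjacency matrix of the $n \times m$ grid over $\FF_2$.

\begin{theorem}
Let $p \in (0,1)$, and let $b \in \FF_2^\Lambda$ have independent entries, each equal to $1$ with probability $p$. There are $C > 0$ and $\rho \in (0,1)$, depending only on $p$, such that
\[
\left| \E\, 2^{\operatorname{corank}(A_\Lambda + \operatorname{diag}(b))} - 2 \right| \leq C \cdot \rho^{\min(n,m)}.
\]
\end{theorem}

\begin{proof}
Let every $\theta_v$ equal an angle $\phi$ with $\sin^2 \phi = p$. Expand the square in (\ref{eW}) and use that $q(z) + q(z + u) = q(u) + z \cdot A_\Lambda u$ in $\FF_2$. This gives $W_\theta(x) = \sum_{u \in \FF_2^\Lambda} (-1)^{x \cdot u} c(u)$, where $|c(u)|^2$ is a product over the vertices $v$. If $u_v = 0$, the factor is $1$ or $0$ according as $(A_\Lambda u)_v$ is $0$ or $1$. If $u_v = 1$, it is $\cos^2 \phi$ or $\sin^2 \phi$ according as $(A_\Lambda u)_v$ is $0$ or $1$. Thus $|c(u)|^2$ is the probability that $(A_\Lambda + \operatorname{diag}(b)) u = 0$. By Parseval's identity, $m_2(\theta)$ is the expected size of the kernel. Since $\phi$ is not a Clifford angle, Theorem \ref{main} applies.
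\end{proof}

\end{document}
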